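\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\DeclareMathOperator{\tr}{tr}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\av}{\mathsf{m}}
\allowdisplaybreaks

\begin{document}

\title{A Short Converse for MIMO Gaussian Broadcast Channels with Common, Private and Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Goldfeld--Permuter characterization of the secrecy-capacity region of the two-user multiple-input multiple-output (MIMO) Gaussian broadcast channel (BC) with common, private and confidential messages. The converse rests on a matching theorem: for any input and any nested sequence of side information, there are nested Gaussian covariance matrices that reproduce the conditional mutual informations of both receivers, up to nonnegative offsets that are the same at the two receivers. These matrices are obtained from an order-preserving update built from harmonic means. The argument applies directly to the code and uses no concave envelopes, channel enhancement or Lagrange multipliers. It covers arbitrary gain matrices and covariance constraints.
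\end{abstract}

\section{Introduction}

A multi-antenna transmitter often carries traffic with different privacy needs, so that a user who is entitled to one message must be kept ignorant of another. A basic model for this situation is the two-user multiple-input multiple-output (MIMO) Gaussian broadcast channel (BC) with three messages. Both users decode $M_0$, User 2 decodes $M_2$, and User 1 decodes $M_1$, which must be hidden from User 2. Goldfeld and Permuter \cite{GP} determined the secrecy-capacity region of this channel. The optimal scheme combines superposition, dirty-paper coding (DPC) and wiretap coding. The difficulty lies in the converse, which must show that Gaussian signals are optimal although neither receiver need be a degraded version of the other.

Converses for MIMO Gaussian BCs have followed three main routes. Channel enhancement was introduced in \cite{WSS} for private messages. It was later applied to the wiretap channel \cite{LS} and to BCs with common and confidential messages \cite{LLL,EU12,LLPS}. Geng and Nair \cite{GN} handled common and private messages together by factorizing upper concave envelopes, and \cite{GP} takes this second route. It starts from a single-letter outer bound, forms three nested envelopes, and proves that they factorize and have maximizers. It then shows that the maximizers are Gaussian and concludes with a limiting argument and a minimax interchange.

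The third route follows Fisher information along a path \cite{LV}, and it is the closest to ours. Building on \cite{WC,XGLC}, Xu and Chen \cite{XC} gave path proofs, free of enhancement, of the extremal inequality of \cite{LV} and of the result of \cite{GN}. Their method starts from a Gaussian optimizer of a weighted objective and uses its Karush--Kuhn--Tucker (KKT) matrices to determine the sign of a derivative. We use the same path of noise covariances (see Remark \ref{REM:credit}). For degraded receivers, comparisons with a Gaussian input through Fisher information or estimation error appear in \cite{EUalt,BPPS}.

Our goal is a converse that needs neither a weighted objective nor an optimizing distribution. Let $f_j(A)$ be the mutual information at Receiver $j$ under a Gaussian input of covariance $A$. We show that for any input $\X^n$ obeying a covariance constraint $K$, and any increasingly informative $W_1,\ldots,W_m$, there are $K\succeq A_1\succeq\cdots\succeq A_m\succeq0$ and $\delta_1,\ldots,\delta_m\geq0$ with
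\begin{equation*}
\frac1nI(\X^n;\Y_j^n|W_k)=f_j(A_k)+\delta_k,\qquad j=1,2.
\end{equation*}
The point is that neither $A_k$ nor $\delta_k$ depends on $j$. The proof exhibits an update of the matrices that keeps them ordered and reduces any mismatch. Taking the $W_k$ to be tuples of messages, the converse follows from Fano's inequality and an elementary lemma on determinants. The only result it imports beyond textbook facts is de Bruijn's identity.

\textbf{Organization:} Section \ref{SEC:prelim} sets up the problem and Section \ref{SEC:results} states the secrecy-capacity region. Section \ref{SEC:gauss} states the matching theorem and its supporting results. Section \ref{SEC:capacity_proofs} derives the converse from them, and Section \ref{SEC:aux_proofs} proves them. Section \ref{SEC:summary} concludes. The direct part is standard and is proven in the Appendix.

\section{Notation and Preliminaries}\label{SEC:prelim}

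\subsection{Notation}

Logarithms are natural and random vectors are boldface. The identity matrix is $\Id$, the determinant of $A$ is $|A|$, and $\preceq$ is the positive semi-definite order. Monotonicity of matrix functions always refers to this order. Recall that inversion reverses the order of positive definite matrices, and that $\tr(TA)\leq\tr(TB)$ if $T\succeq0$ and $A\preceq B$. For random sequences $\mathbf a^n$ and $\mathbf b^n$ of vectors in $\mathbb R^t$, set
\begin{equation*}
\langle\mathbf a,\mathbf b\rangle\triangleq\frac1n\sum_{i=1}^n\E\big[\mathbf a(i)\mathbf b(i)^\top\big].
\end{equation*}
By Jensen's inequality, replacing each $\mathbf a(i)$ with a conditional expectation of it cannot increase $\langle\mathbf a,\mathbf a\rangle$.

\subsection{Problem Definition}

At time $i$ the input is $\X(i)\in\mathbb R^t$, and User $j$ observes
\begin{equation}
\Y_j(i)=G_j\X(i)+\Z_j(i),\qquad j=1,2.
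\end{equation}
Here $G_j$ is any real matrix with $t$ columns. For each $j$, the $\Z_j(i)$ are independent and identically distributed (i.i.d.) $\mathcal N(\mathbf0,\Id)$ vectors, independent of the messages and the input.

The messages $M_0,M_1,M_2$ are independent, and $M_k$ is uniform on a set of size $\lceil e^{nR_k}\rceil$. A stochastic encoder maps them to $\X^n$ subject to $\langle\X,\X\rangle\preceq K$, for a given $K\succeq0$. A rate triple is achievable if, for some sequence of codes, User $j$ recovers $(M_0,M_j)$ with vanishing error probability, $j=1,2$, and $\frac1nI(M_1;\Y_2^n)\to0$. The secrecy-capacity region $\mathcal C_K$ is the closure of the set of achievable triples. For $A\succeq0$, define
\begin{equation}
f_j(A)\triangleq\frac12\log\big|\Id+G_jAG_j^\top\big|,\qquad g(A)\triangleq f_1(A)-f_2(A).
\end{equation}

\section{Secrecy-Capacity Results}\label{SEC:results}

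The following is the main result of \cite{GP}, where it is Theorem 2.

\begin{theorem}[Secrecy-Capacity with Common Message]\label{TM:main}
The region $\mathcal C_K$ consists of the triples $(R_0,R_1,R_2)\in\mathbb R_+^3$ that satisfy
\begin{subequations}\label{EQ:region}
\begin{align}
R_0&\leq\min_{j=1,2}\big\{f_j(K)-f_j(K_1+K_2)\big\}\\
R_1&\leq f_1(K_2)-f_2(K_2)\\
R_2&\leq f_2(K_1+K_2)-f_2(K_2)
\end{align}
\end{subequations}
for some $K_1,K_2\succeq0$ with $K_1+K_2\preceq K$.
\end{theorem}

\begin{remark}[No Convexification]
The converse produces a single pair $(K_1,K_2)$ for each achievable triple. It therefore does not need to know in advance that the union of the regions \eqref{EQ:region} is convex.
\end{remark}

The other capacity results of \cite{GP} follow as well.

\begin{corollary}[No Common Message; Total Power Constraint]\label{COR:variants}
Without a common message, the secrecy-capacity region consists of the pairs $(R_1,R_2)\in\mathbb R_+^2$ with $R_1\leq g(B)$ and $R_2\leq f_2(K)-f_2(B)$ for some $0\preceq B\preceq K$. With or without a common message, the region under the constraint $\frac1n\sum_i\|\X(i)\|^2\leq P$ is the union of the corresponding regions over $K\succeq0$ with $\tr K\leq P$.
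\end{corollary}

\section{Optimality of Gaussian Inputs via Resolvent Averages}\label{SEC:gauss}

In this section we fix $n$ and a random sequence $\X^n$ with $\langle\X,\X\rangle\preceq K$. \emph{Side information} means any finite-valued random variable jointly distributed with $\X^n$. All noises are independent of $\X^n$ and of the side information. The proofs are given in Section \ref{SEC:aux_proofs}.

For $N\succ0$, let $\Y^n=\X^n+\Z^n$, where the $\Z(i)$ are i.i.d. $\mathcal N(\mathbf0,N)$. For side information $W$ and $A\succeq0$, set
\begin{equation*}
F_W(N)\triangleq\frac1nI(\X^n;\Y^n|W),\qquad f(A,N)\triangleq\frac12\log\frac{|A+N|}{|N|}.
\end{equation*}
The Gaussian maximum entropy bound and the concavity of $\log|\cdot|$ give
\begin{equation}
0\leq F_W(N)\leq f(K,N).\label{EQ:maxent}
\end{equation}

We assume here and in Section \ref{SEC:aux_proofs} that $G_1$ and $G_2$ have full column rank. The assumption is removed in Section \ref{SEC:capacity_proofs}. Put $N_j\triangleq(G_j^\top G_j)^{-1}$. The sufficient statistic $N_jG_j^\top\Y_j(i)$ equals $\X(i)$ plus $\mathcal N(\mathbf0,N_j)$ noise, so
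\begin{equation*}
\frac1nI(\X^n;\Y_j^n|W)=F_W(N_j),\qquad f_j(A)=f(A,N_j).
\end{equation*}

\subsection{Resolvent Averages}

\begin{definition}[Resolvent Average]
For $s\in[0,1]$ and $P,Q,C\succeq0$ with $P+C\succ0$ and $Q+C\succ0$, let
\begin{equation}
\av_s(P,Q;C)\triangleq\Big[(1-s)(P+C)^{-1}+s(Q+C)^{-1}\Big]^{-1}-C.
\end{equation}
\end{definition}

When $C$ is a multiple of $\Id$, this is the resolvent average of Bauschke, Moffat and Wang \cite{BMW}. Its basic properties carry over to a general $C$.

\begin{lemma}[Monotonicity of the Average]\label{LEM:average}
The matrix $\av_s(P,Q;C)$ is nondecreasing in each of $P$, $Q$ and $C$. It satisfies $0\preceq\av_s(P,Q;C)\preceq(1-s)P+sQ$, and it is positive definite if $P$ and $Q$ are.
\end{lemma}

\subsection{Effective Covariance}

Let $\bm\rho(i)\triangleq N^{-1}\E[\Z(i)|\Y^n,W]$, which is the negative of the score of $\Y^n$ given $W$. Define the time-averaged Fisher information $J_W(N)\triangleq\langle\bm\rho,\bm\rho\rangle$.

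We use de Bruijn's identity \cite{PV,PP} in the following form. If $\X$ has finite second moments and $\Z\sim\mathcal N(\mathbf0,\Sigma)$ is independent of it, then $h(\X+\Z)$ is continuously differentiable in $\Sigma\succ0$, with gradient $\frac12\E[\bm\rho\bm\rho^\top]$ for $\bm\rho=\Sigma^{-1}\E[\Z|\X+\Z]$. Applying this in $\mathbb R^{nt}$, conditioned on each value of $W$, shows that $J_W$ is continuous and
\begin{equation}
\nabla F_W(N)=\frac12\big(J_W(N)-N^{-1}\big).\label{EQ:debruijn}
\end{equation}

The next lemma collects the Cram\'er--Rao and Fisher information inequalities (cf.\ \cite{LV,EUalt}) in time-averaged form.

\begin{lemma}[Effective Covariance]\label{LEM:fisher}
The matrix $J_W(N)$ is positive definite, and $S_W(N)\triangleq J_W(N)^{-1}-N$ satisfies:
\begin{enumerate}
\item $0\preceq S_W(N)\preceq K$.
\item If $W'$ is a function of $W$ and $N\preceq N'$, then $S_W(N)\preceq S_{W'}(N')$.
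\end{enumerate}
\end{lemma}

\subsection{Gaussian Matching}

If $\X^n$ is i.i.d. Gaussian given $W$, with a fixed covariance $S$, then $S_W(N)=S$ for every $N$. In general $S_W(N)$ varies with $N$, and we need one matrix that serves both receivers. We therefore move a candidate $A$ slightly toward the effective covariances met on a path from $N_1$ to $N_2$. For $0\preceq A\preceq K$ and $\epsilon\in[0,1]$, define
\begin{equation}
N_{A,s}\triangleq\av_s(N_1,N_2;A),\qquad
\Theta_\epsilon^W(A)\triangleq\int_0^1\av_\epsilon\big(A,S_W(N_{A,s});N_{A,s}\big)\,ds.\label{EQ:update}
\end{equation}

\begin{proposition}[Properties of the Update]\label{PROP:update}
Let $0\preceq A\preceq A'\preceq K$, and let $W'$ be a function of $W$.
\begin{enumerate}
\item $0\preceq\Theta_\epsilon^W(A)\preceq\Theta_\epsilon^{W'}(A')\preceq K$.
\item There is a $d=d(W,A)\geq0$ such that, for both $j=1,2$, as $\epsilon\downarrow0$,
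\begin{equation}
f_j\big(\Theta_\epsilon^W(A)\big)=(1-\epsilon)f_j(A)+\epsilon\big(F_W(N_j)-d\big)+O(\epsilon^2).\label{EQ:contraction}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{theorem}[Gaussian Matching]\label{TM:matching}
Let $W_1,\ldots,W_m$ be side information such that $W_k$ is a function of $W_{k+1}$ for $k<m$. There exist $K\succeq A_1\succeq\cdots\succeq A_m\succeq0$ and $\delta_1,\ldots,\delta_m\geq0$ such that
\begin{equation}
F_{W_k}(N_j)=f_j(A_k)+\delta_k,\qquad j=1,2,\quad k=1,\ldots,m.\label{EQ:matching}
\end{equation}
\end{theorem}

\begin{remark}[Relation to Monotone Path Proofs]\label{REM:credit}
The path $N_{A,s}$ is the one used in \cite[Sections II and III]{XC}, with $A$ a KKT point. The monotonicity of the matrix $\Phi$ in Section \ref{SUBSEC:update_proof}, and its use to compare this path with a ray, also appear there. The new ingredient is the update \eqref{EQ:update}, which makes the average of $\Phi$ along the path an order-preserving direction of motion for $A$. This replaces the multipliers, and it treats any number of nested layers at once.
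\end{remark}

\subsection{Two Properties of Gaussian Rates}

The first property below is the known fact that artificial noise does not help in the wiretap channel under a covariance constraint (cf.\ \cite{LS}). The second is used to move rate from the common message to the private one.

\begin{lemma}[Gaussian Rates]\label{LEM:rates}
The function $g=f_1-f_2$ satisfies:
\begin{enumerate}
\item If $0\preceq C\preceq B$, there is a $B'$ with $0\preceq B'\preceq B$ and $g(B)-g(C)\leq g(B')$.
\item If $0\preceq A\preceq K$ and $0\leq\delta\leq f_2(K)-f_2(A)$, there is an $A'$ with $A\preceq A'\preceq K$, $f_2(A')=f_2(A)+\delta$ and $g(A')\leq\max\{g(A),g(K)\}$.
\end{enumerate}
\end{lemma}

\section{Proofs of Secrecy-Capacity Results}\label{SEC:capacity_proofs}

\subsection{Proof of Theorem \ref{TM:main}}

The direct part is in the Appendix. For the converse, take a sequence of codes that achieves $(R_0,R_1,R_2)$ and set
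\begin{equation*}
\epsilon_n\triangleq\frac1n\Big[H(M_0,M_1|\Y_1^n)+H(M_0,M_2|\Y_2^n)+I(M_1;\Y_2^n)\Big].
\end{equation*}
Fano's inequality and the secrecy requirement give $\epsilon_n\to0$.

Fix $n$ and suppose first that $G_1$ and $G_2$ have full column rank. Apply Theorem \ref{TM:matching} to
\begin{equation*}
W_1=M_0,\qquad W_2=(M_0,M_2),\qquad W_3=(M_0,M_1,M_2).
\end{equation*}
For $j=1,2$, we have
\begin{subequations}\label{EQ:fano}
\begin{align}
R_0-\epsilon_n&\leq\tfrac1nI(M_0;\Y_j^n)\stackrel{(a)}\leq f_j(K)-f_j(A_1)-\delta_1\label{EQ:fano0}\\
R_2-\epsilon_n&\leq\tfrac1nI(M_2;\Y_2^n|M_0)\stackrel{(a)}=f_2(A_1)+\delta_1-f_2(A_2)-\delta_2\label{EQ:fano2}\\
R_1-\epsilon_n&\stackrel{(b)}\leq\tfrac1n\Big[I(M_1;\Y_1^n|M_0,M_2)-I(M_1;\Y_2^n|M_0,M_2)\Big]\stackrel{(a)}=g(A_2)-g(A_3),\label{EQ:fano1}
\end{align}
\end{subequations}
where:\\
(a) uses \eqref{EQ:matching} and the identity $\frac1nI(W_{k+1};\Y_j^n|W_k)=F_{W_k}(N_j)-F_{W_{k+1}}(N_j)$, which holds because the messages affect the outputs only through $\X^n$. In \eqref{EQ:fano0} we take $W_0$ constant and bound $F_{W_0}(N_j)$ by \eqref{EQ:maxent};\\
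(b) uses $nR_1\leq I(M_1;\Y_1^n|M_0,M_2)+H(M_1|\Y_1^n)$ and $I(M_1;\Y_2^n|M_0,M_2)\leq I(M_1;\Y_2^n)+H(M_0,M_2|\Y_2^n)$.

By \eqref{EQ:maxent} and \eqref{EQ:matching}, $\delta_1\leq f_2(K)-f_2(A_1)$. Lemma \ref{LEM:rates} therefore provides matrices $0\preceq B'\preceq A_2\preceq A_1\preceq A'\preceq K$ with
\begin{equation*}
g(A_2)-g(A_3)\leq g(B'),\qquad f_2(A')=f_2(A_1)+\delta_1,\qquad g(A')\leq\max\{g(A_1),g(K)\}.
\end{equation*}
Since $f_2$ is nondecreasing and $\delta_2\geq0$, the bounds \eqref{EQ:fano} give
\begin{equation*}
R_0-\epsilon_n\leq f_2(K)-f_2(A'),\qquad R_1-\epsilon_n\leq g(B'),\qquad R_2-\epsilon_n\leq f_2(A')-f_2(B').
\end{equation*}
It remains to check that $R_0-\epsilon_n\leq f_1(K)-f_1(A')$. If $g(A')\leq g(K)$, this follows from $f_1(K)-f_1(A')\geq f_2(K)-f_2(A')$. Otherwise $g(A')\leq g(A_1)$, which says that $f_1(A')\leq f_1(A_1)+\delta_1$, and \eqref{EQ:fano0} with $j=1$ applies. Thus the rates $R_k-\epsilon_n$ satisfy \eqref{EQ:region} with $K_2=B'$ and $K_1=A'-B'$.

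For general $G_j$, give each user, at blocklength $n$, $t$ extra antennas with gain $n^{-1/2}\Id$ and fresh standard noise. The enlarged gain matrices have full column rank. The conditional entropies in $\epsilon_n$ do not increase. The leakage $I(M_1;\Y_2^n)$ grows by at most the mutual information between $\X^n$ and the extra outputs, which is at most $\frac n2\log|\Id+K/n|\leq\frac12\tr K$. Hence still $\epsilon_n\to0$, and the argument above applies with $f_j(A)$ replaced by $\frac12\log|\Id+A(G_j^\top G_j+\Id/n)|$. This converges to $f_j(A)$ uniformly on $0\preceq A\preceq K$.

The admissible pairs $(K_1,K_2)$ form a compact set, so passing to a convergent subsequence gives \eqref{EQ:region}. By the same compactness, the set of triples in Theorem \ref{TM:main} is closed. It therefore contains $\mathcal C_K$.

\subsection{Proof of Corollary \ref{COR:variants}}

When $R_0=0$, the best choice in \eqref{EQ:region} is $K_1=K-K_2$. Under a total power constraint, apply the converse at each blocklength with $K=\langle\X,\X\rangle$. These matrices lie in the compact set $\{K\succeq0:\tr K\leq P\}$, so we may again pass to a subsequence. The direct part carries over because the codes in the Appendix obey the covariance constraint for every codeword.

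\section{Proofs of the Gaussian Optimality Properties}\label{SEC:aux_proofs}

\subsection{Proof of Lemma \ref{LEM:average}}

Fix $v\in\mathbb R^t$ and minimize $(1-s)x^\top(P+C)x+sy^\top(Q+C)y$ subject to $(1-s)x+sy=v$. The minimum is attained when $(P+C)x=(Q+C)y$, and it equals $v^\top\big(\av_s(P,Q;C)+C\big)v$. Subtracting $v^\top Cv$ gives
\begin{equation*}
v^\top\av_s(P,Q;C)v=\min_{(1-s)x+sy=v}\Big\{(1-s)x^\top Px+sy^\top Qy+s(1-s)(x-y)^\top C(x-y)\Big\}.
\end{equation*}
Monotonicity and both positivity claims can be read off this formula. The upper bound follows by taking $x=y=v$.

\subsection{Proof of Lemma \ref{LEM:fisher}}

Write $J=J_W(N)$. Jensen's inequality gives $J\preceq N^{-1}\langle\Z,\Z\rangle N^{-1}=N^{-1}$. Moreover, $\langle\bm\rho,\Y\rangle=N^{-1}\langle\Z,\Y\rangle=\Id$ and $\langle\Y,\Y\rangle\preceq K+N$. With $\Lambda=(K+N)^{-1}$, it follows that
\begin{equation*}
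0\preceq\langle\bm\rho-\Lambda\Y,\bm\rho-\Lambda\Y\rangle\preceq J-\Lambda.
\end{equation*}
Thus $(K+N)^{-1}\preceq J\preceq N^{-1}$, which proves $J\succ0$ and Property 1.

For Property 2, let $\Z'=\Z+\tilde\Z$ and $\Y'=\X+\Z'$, where the $\tilde\Z(i)$ are i.i.d. $\mathcal N(\mathbf0,N'-N)$ and independent of everything else. Let $\bm\rho'$ and $J'$ correspond to $(W',N')$, and let $\E'$ denote conditional expectation given $(\Y'^n,W')$. The centered Gaussian vector $\Z(i)-N(N')^{-1}\Z'(i)$ is independent of $(\Z'^n,\X^n,W)$. Hence
\begin{equation*}
\E'\Z(i)=N\bm\rho'(i),\qquad\E'\tilde\Z(i)=(N'-N)\bm\rho'(i).
\end{equation*}
Since $\bm\rho(i)=N^{-1}\E[\Z(i)|\Y^n,W,\tilde\Z^n]$, the tower property also gives $\E'\bm\rho(i)=\bm\rho'(i)$. Put $\bm\xi=J^{-1}\bm\rho+\tilde\Z$ and $\Omega=S_W(N)+N'=J^{-1}+N'-N$. Then $\langle\bm\xi,\bm\xi\rangle=\Omega$ and $\E'\bm\xi(i)=\Omega\bm\rho'(i)$. Jensen's inequality yields $\Omega J'\Omega\preceq\Omega$. Equivalently, $(J')^{-1}\succeq\Omega$, which is Property 2.

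\subsection{Proof of Proposition \ref{PROP:update}}\label{SUBSEC:update_proof}

By Lemma \ref{LEM:average}, $0\prec N_{A,s}\preceq N_{A',s}$. Lemma \ref{LEM:fisher} then gives $0\preceq S_W(N_{A,s})\preceq S_{W'}(N_{A',s})\preceq K$. A second use of Lemma \ref{LEM:average} shows that the integrands in \eqref{EQ:update} are ordered and lie between $0$ and $K$. This proves Property 1.

For Property 2, fix $W$ and $A$, and parametrize the noise covariance $N\succ0$ by $T=(A+N)^{-1}$. Define
\begin{equation*}
\psi(T)\triangleq F_W(N)-f(A,N),\qquad\Phi(T)\triangleq T^{-1}\big(T-J_W(N)\big)T^{-1}.
\end{equation*}
The matrix $\Phi$ arises in two ways. First, \eqref{EQ:debruijn} gives $d\psi=\frac12\tr\big[(J_W(N)-T)\,dN\big]$, and $dN=-T^{-1}(dT)T^{-1}$. Thus
\begin{equation}
\nabla\psi(T)=\tfrac12\Phi(T).\label{EQ:gradient}
\end{equation}
Second, locally uniformly in $N$,
\begin{equation}
\av_\epsilon\big(A,S_W(N);N\big)=\Big[T-\epsilon\big(T-J_W(N)\big)\Big]^{-1}-N=A+\epsilon\Phi(T)+O(\epsilon^2).\label{EQ:expansion}
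\end{equation}
The left-hand side of \eqref{EQ:expansion} is nondecreasing in $N$ by Lemmas \ref{LEM:average} and \ref{LEM:fisher}. Letting $\epsilon\downarrow0$ shows that $\Phi(T)$ is nonincreasing in $T$.

Let $T_j=(A+N_j)^{-1}$. The noise covariance $N_{A,s}$ corresponds to $T(s)=(1-s)T_1+sT_2$. With $\bar\Phi\triangleq\int_0^1\Phi(T(s))\,ds$, \eqref{EQ:expansion} gives $\Theta_\epsilon^W(A)=A+\epsilon\bar\Phi+O(\epsilon^2)$. Since $\nabla f_j(A)=\frac12T_j$,
\begin{equation*}
f_j\big(\Theta_\epsilon^W(A)\big)=f_j(A)+\frac\epsilon2\tr(T_j\bar\Phi)+O(\epsilon^2).
\end{equation*}
As $\psi(T_j)=F_W(N_j)-f_j(A)$, this is \eqref{EQ:contraction} with $d$ replaced by $d_j\triangleq\psi(T_j)-\frac12\tr(T_j\bar\Phi)$. It remains to show that $d_1=d_2\geq0$.

Integrating \eqref{EQ:gradient} along the segment $T(s)$ gives $\psi(T_2)-\psi(T_1)=\frac12\tr\big[(T_2-T_1)\bar\Phi\big]$, that is, $d_1=d_2$. Next, integrate along the ray $sT_2$ and use $sT_2\preceq T(s)$. For $0<u<1$,
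\begin{equation*}
\psi(T_2)-\psi(uT_2)=\frac12\int_u^1\tr\big[T_2\Phi(sT_2)\big]ds\geq\frac12\int_u^1\tr\big[T_2\Phi(T(s))\big]ds.
\end{equation*}
The point $uT_2$ corresponds to $N=(A+N_2)/u-A\succeq N_2/u$. Both terms of $\psi$ lie in $[0,f(K,N)]$ by \eqref{EQ:maxent}, so $\psi(uT_2)\to0$ as $u\downarrow0$. In the limit we obtain $d_2\geq0$.

\subsection{Proof of Theorem \ref{TM:matching}}

For a chain $K\succeq A_1\succeq\cdots\succeq A_m\succeq0$, let $e_{kj}\triangleq F_{W_k}(N_j)-f_j(A_k)$ and define the mismatch
\begin{equation*}
\phi\triangleq\max_k\,\max\big\{|e_{k1}-e_{k2}|,\,-e_{k1}\big\}\geq0.
\end{equation*}
The chains form a compact set on which $\phi$ is continuous. Choose a chain that minimizes $\phi$, and replace each $A_k$ with $\Theta_\epsilon^{W_k}(A_k)$. By Proposition \ref{PROP:update}, the result is again a chain, and $e_{kj}$ becomes
\begin{equation*}
(1-\epsilon)e_{kj}+\epsilon\,d(W_k,A_k)+O(\epsilon^2).
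\end{equation*}
The middle term is nonnegative and does not depend on $j$, so the new mismatch is at most $(1-\epsilon)\phi+O(\epsilon^2)$. Minimality forces $\phi=0$. Hence $\delta_k\triangleq e_{k1}=e_{k2}\geq0$ for every $k$.

\subsection{Proof of Lemma \ref{LEM:rates}}

Let $\{j,k\}=\{1,2\}$ and $D=N_k-N_j$. The map $\tau_j(B)\triangleq(B+N_j)^{-1}$ is an order-reversing bijection from $\{B\succeq0\}$ onto $\{0\prec T\preceq N_j^{-1}\}$. We have $f_k-f_j=\gamma_j\circ\tau_j$, where
\begin{equation*}
\gamma_j(T)\triangleq\frac12\log\frac{|\Id+DT|\,|N_j|}{|N_k|},\qquad
\nabla\gamma_j(T)=\frac12\Big[D-D(T^{-1}+D)^{-1}D\Big].
\end{equation*}
Since $T^{-1}+D=B+N_k\succ0$, the gradient $\nabla\gamma_j(T)$ is nonincreasing in $T$.

For Property 1, let $\Delta=\tau_2(C)-\tau_2(B)\succeq0$ and define $B'$ by $\tau_2(B')=\tau_2(0)-\Delta$. This matrix lies between $\tau_2(B)$ and $\tau_2(0)$, so $0\preceq B'\preceq B$. The increment
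\begin{equation*}
\gamma_2(T-\Delta)-\gamma_2(T)=-\int_0^1\tr\big[\Delta\nabla\gamma_2(T-u\Delta)\big]du
\end{equation*}
is nondecreasing in $T$. Comparing $T=\tau_2(C)$ with $T=\tau_2(0)$ gives $g(B)-g(C)\leq g(B')-g(0)=g(B')$.

For Property 2, let $\Delta=\tau_1(A)-\tau_1(K)\succeq0$ and define $A(u)$, $u\in[0,1]$, by $\tau_1(A(u))=\tau_1(A)-u\Delta$. This path increases from $A$ to $K$. The derivative of $g(A(u))$ is $\tr\big[\Delta\nabla\gamma_1(\tau_1(A)-u\Delta)\big]$, which is nondecreasing in $u$. Hence $g(A(u))$ is convex in $u$, and so at most $\max\{g(A),g(K)\}$. By the intermediate value theorem, some $A'=A(u)$ has $f_2(A')=f_2(A)+\delta$.

\section{Summary and Concluding Remarks}\label{SEC:summary}

The secrecy-capacity region of \cite{GP} was derived by matching each code with three nested Gaussian covariance matrices. A single monotone matrix mean supplied the path between the receivers, the update of the covariances, and the inequality that makes the offsets nonnegative. The matching theorem makes no reference to secrecy or to a particular message structure, so it can be applied to other two-receiver Gaussian problems whose auxiliary variables are nested.

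\appendix[Direct Part of Theorem \ref{TM:main}]

The scheme is that of \cite{GP}, where it is obtained by evaluating an inner bound from \cite{GKP}. We analyze it directly with a likelihood encoder \cite{SCP}, using two standard facts. Let $(U,O)$ be a pair on arbitrary alphabets with $I(U;O)<\infty$, and let $\lceil e^{nR}\rceil$ codewords be drawn independently from $P_U^n$.
\begin{itemize}
\item \emph{Random coding} \cite{Shannon}: If $R<I(U;O)$ and a uniformly chosen codeword is sent through $P_{O|U}^n$, it can be decoded with vanishing average error probability.
\item \emph{Soft covering} \cite[Section VII]{Cuff}: If $R>I(U;O)$, the expected total variation distance between $P_O^n$ and the law of that output given the codebook tends to zero.
\end{itemize}

Since $\mathcal C_K$ is closed, we may assume that each $R_k$ is either zero or strictly below its bound in \eqref{EQ:region}. Messages of rate zero are not decoded. It suffices to meet the constraint $(1+\eta)K$ for every $\eta>0$, because dividing $K$, $K_1$ and $K_2$ by $1+\eta$ preserves the strict inequalities when $\eta$ is small.

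\textbf{Signals:} Let $\X_0$, $\V$ and $\X'$ be independent centered Gaussian vectors with covariances $K-K_1-K_2$, $K_1$ and $K_2$. Put $\X=\X_0+\V+\X'$ and $\Y_j'=\Y_j-G_j\X_0$. As in DPC \cite{Costa,YC}, set
\begin{equation*}
\U=\X'+\Gamma G_1\V,\qquad\Gamma=K_2G_1^\top\big(\Id+G_1K_2G_1^\top\big)^{-1}.
\end{equation*}
The range of $\Gamma$ lies in that of $K_2$, so $I(\U;\V)<\infty$. Also, $I(\U;\V,\Y_j')=I(\U;\V)+f_j(K_2)$. The estimation error $\U-\Gamma\Y_1'=\X'-\Gamma(G_1\X'+\Z_1)$ is independent of $(\V,\Y_1')$, so $I(\U;\Y_1')=I(\U;\V,\Y_1')$. The three bounds in \eqref{EQ:region} therefore equal
\begin{equation*}
\min_jI(\X_0;\Y_j),\qquad I(\U;\Y_1')-I(\U;\V,\Y_2'),\qquad I(\V;\Y_2').
\end{equation*}
Choose $\tilde R>I(\U;\V,\Y_2')$, with $R_1+\tilde R<I(\U;\Y_1')$ if $R_1>0$.

\textbf{Encoding:} Draw independent codewords $\mathbf x_0^n(m_0)$, $\mathbf v^n(m_2)$ and $\mathbf u^n(m_1,l)$ i.i.d. from the respective marginals, where $l$ takes $\lceil e^{n\tilde R}\rceil$ values. The encoder picks $L=l$ with probability proportional to the density of $P_{\V|\U}^n(\cdot|\mathbf u^n(m_1,l))$, relative to $P_\V^n$, at $\mathbf v^n(m_2)$. It sends $\mathbf x_0+\mathbf v+\mathbf u-\Gamma G_1\mathbf v$, letter by letter.

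\textbf{Reliability and input constraint:} Consider an ideal experiment in which $L$ is uniform and the codeword $\mathbf v^n(M_2)$ is instead drawn from $P_{\V|\U}^n(\cdot|\mathbf u^n(M_1,L))$. By Bayes' rule, the law of $L$ given the messages and codebooks is the encoder's. The two experiments thus differ only in the conditional law of $\mathbf v^n(M_2)$. Since $\tilde R>I(\U;\V)$, soft covering shows that their total variation distance is $o(1)$.

In the ideal experiment, the selected codewords and the outputs are i.i.d. with the single-letter law above, and are independent of the other codewords. By the random coding bound, both users decode $M_0$ and subtract its codeword. User 2 then decodes $M_2$, and User 1 decodes $(M_1,L)$. By the law of large numbers on the range of $K$, we have $\frac1n\sum_i\X(i)\X(i)^\top\preceq(1+\eta)K$ with probability $1-o(1)$. The encoder sends zero whenever this fails, which changes the joint law by another $o(1)$ in total variation. Hence the actual code obeys the constraint and has vanishing average error probability.

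\textbf{Secrecy:} Let $O$ consist of the codebooks, $M_0$, $M_2$ and $\Y_2^n$. In the ideal experiment, condition on the messages and on all codewords except $\mathbf v^n(M_2)$. Since $\tilde R>I(\U;\V,\Y_2')$, soft covering shows that the law of $(\mathbf v^n(M_2),\Y_2'^n)$ is on average within $o(1)$ of $P_{\V,\Y_2'}^n$. The latter does not depend on $M_1$. Therefore the actual pair $(M_1,O)$ can be coupled with a pair $(\bar M,\bar O)$, where $\bar M$ is uniform and independent of $\bar O$, so that the two pairs agree on an event $\mathcal E$ of probability $1-\theta_n$, with $\theta_n\to0$. Then
\begin{equation*}
H(M_1|O)\geq\mathbb P(\mathcal E)H(\bar M|\bar O,\mathcal E)\geq H(\bar M|\bar O,\mathbf 1_{\mathcal E})-\theta_nH(M_1)\geq(1-\theta_n)H(M_1)-\log2.
\end{equation*}
Thus $\frac1nI(M_1;O)\to0$, and this quantity bounds the normalized leakage averaged over the codebooks. For each $n$, choosing codebooks for which the sum of the error probability and the normalized leakage is at most its average completes the proof.

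\end{document}
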